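# Exact solution for the valence band of (001) II–VI semiconductor interfaces at the zone corner: bound states and FISIM bands

Claude

*Autonomous unpublished manuscript*

## Abstract

Olguín and Baquero studied the (001) interfaces of CdTe with ZnSe, CdSe and ZnTe numerically, in the $sp^3s^*$ model with spin–orbit coupling. They found three nearly flat "frontier induced semi-infinite medium" (FISIM) bands and no interface states. They suggested that the FISIM states may also occur in quantum wells and superlattices.

Here the same model is treated analytically, with both spin–orbit constants kept to all orders. On the bulk $X$–$W$ line the $20\times20$ secular determinant splits into four factors, each linear in $\sin(ka/2)$. This gives the FISIM bands and their spin splitting in closed form. At the corner $X$ of the two-dimensional zone, every (001) heterostructure is equivalent to two copies of a real chain of five-orbital clusters. The $40\times40$ matching problem of an abrupt interface then becomes an explicit $4\times4$ matrix.

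We prove that all three interfaces do bind states in the valence band range, with either anion–anion or ordinary bonding. The FISIM bands are bulk thresholds. An interface cannot shift them, and it generically removes their divergence. They persist in wells and superlattices, where we bound the number of levels from below for arbitrary barriers.

## I. INTRODUCTION

The electronic states at a semiconductor interface enter the description of every quantum well and superlattice built from it. Realistic tight-binding models have about twenty orbitals per principal layer, and their interface problem is normally solved numerically. It can then be hard to tell a bound state from a singularity of the continuum.

The II–VI compounds are a case in point. Photoemission from CdTe(001) shows a dispersionless feature near $-4.4$ eV [1,2]. Olguín and Baquero found it in the bulk-projected Green's function, as one of three flat bands $B_h$, $B_l$ and $B_s$ [3,4]. In Ref. [5] they studied the interfaces of CdTe with ZnSe, CdSe and ZnTe. They reported that these bands reappear there, with shifts and dispersions that vary from layer to layer, and they named them FISIM states. They found no interface states. Later numerical work reported interface states at binary/ternary interfaces, but again none at binary ones [6]. The FISIM states were discussed further in Ref. [7], and Ref. [8] left their interpretation open.

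Several related results are known. Without spin–orbit coupling, nearest-neighbor bands are flat along $X$–$W$ [9]. Photoemission from CdTe(111) has been explained with the help of the one-dimensional density of states [10]. With spin–orbit coupling, exact formulas exist for the effective masses at $\Gamma$ [11]. Interface bands have been computed numerically for Ge/GaAs and Ge/ZnSe [12], and for InAs/AlSb and ZnSe/BeTe [13,14]. Analytic criteria for interface states have been derived in simplified models [15,16]. We know of no closed-form solution of an interface problem in the full $sp^3s^*$ model with spin–orbit coupling.

This work gives such a solution at the zone corner, together with the exact FISIM dispersion along the whole $\Gamma$–$X$ line. Both rest on a cancellation: the spin-independent propagator does not connect the $j=1/2$ states of the anion with those of the cation.

Section II contains the solution. In Section III we use it to prove that interface states exist. Section IV deals with the FISIM states, and Section V gives the conclusions.

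## II. METHOD

### A. The Hamiltonian

Atomic layer $n$ lies at height $na/4$ and has one atom per two-dimensional cell. This atom is bonded to two atoms of layer $n+1$, displaced by $(a/4)\mathbf d$, where

$$\mathbf d=\hat{\mathbf z}\pm\sqrt2\,\mathbf e_n,\qquad \mathbf e_n=\frac{\hat{\mathbf x}+(-1)^n\hat{\mathbf y}}{\sqrt2}. \tag{1}$$

For a bond with displacement $(a/4)\mathbf d$ from atom $i$ to atom $l$, the matrix elements are [17]

$$\begin{aligned}
4\langle s_i|H|s_l\rangle&=V_{ss}, & 4\langle p_{i\mu}|H|p_{l\nu}\rangle&=(V_{xx}-Y)\delta_{\mu\nu}+Yd_\mu d_\nu,\\
4\langle s_i|H|p_{l\mu}\rangle&=V_id_\mu, & 4\langle s^*_i|H|p_{l\mu}\rangle&=V'_id_\mu .
\end{aligned} \tag{2}$$

Here $Y$ stands for $V_{xy}$. The on-site terms are $E_s$, $E_{s^*}$ and $E_p+\lambda\,\mathbf L\cdot\boldsymbol\sigma$, with $\lambda>0$ [18].

By a *stack* we mean any bounded choice of these real parameters, layer by layer and bond by bond. This includes band offsets, virtual-crystal alloys and graded profiles. An *interface* is a stack equal to a medium A far below and to a medium B far above.

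As in Ref. [5] we work along $\Gamma$–$X$, which we take to be the line $\mathbf k_\parallel=(k,0)$, $0\le k\le2\pi/a$. Its end point $X$ is the corner of the two-dimensional zone, often called $\bar K$.

On the $p$ orbitals, $(\mathbf L\cdot\boldsymbol\sigma)_{\mu\nu}=\delta_{\mu\nu}-\sigma_\mu\sigma_\nu$. Let $\psi_{n\mu}$ be the spinor amplitude of $p_\mu$ in layer $n$. Then

$$H=H_0-\sum_n\lambda_nT_n^\dagger T_n,\qquad T_n\psi=\sum_\mu\sigma_\mu\psi_{n\mu}. \tag{3}$$

The operator $H_0$ is spin independent, and its $p$ level is $\varepsilon=E_p+\lambda$. We treat the second term exactly, in the manner of Koster and Slater [19].

### B. The bulk bands on the $X$–$W$ line

Let $j=a,c$ label the anion and the cation, and let $\bar\jmath$ be the other species. Define

$$\begin{aligned}
P_j&=E-\varepsilon_j-\frac{Y^2}{E-\varepsilon_{\bar\jmath}}, & D&=(E-\varepsilon_a)(E-\varepsilon_c)-Y^2,\\
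S_j&=E-\varepsilon_j-\frac{V_{\bar\jmath}^2}{E-E_s^{\bar\jmath}}-\frac{V_{\bar\jmath}'^2}{E-E_{s^*}^{\bar\jmath}}, & Q_j&=(E-E_s^{\bar\jmath})(E-E_{s^*}^{\bar\jmath})S_j,\\
\alpha_j&=\frac1{\lambda_j}+\frac2{P_j}+\frac1{S_j}, & \beta_j&=\frac12\Big(\frac1{S_j}-\frac1{P_j}\Big).
\end{aligned} \tag{4}$$

Consider $\mathbf k=(k,0,2\pi/a)$. This line passes through $X$ and $W$, and it projects onto $\Gamma$–$X$. Put $\theta=ka/4$.

The four bonds of an anion satisfy $d_xd_yd_z=1$, so their Bloch phases are $id_z\cos\theta-d_y\sin\theta$. On summing Eq. (2) over them, $V_{ss}$ and $V_{xx}$ drop out. What remains is

$$H_{s_a,p_c}=V_a\,\mathbf g^T,\qquad H_{p_a,s_c}=-V_c\,\mathbf g,\qquad H_{p_a,p_c}=Y(\hat{\mathbf x}\mathbf f^T+\mathbf f\hat{\mathbf x}^T),$$

and the analogous $s^*$ elements, where

$$\mathbf g=(0,-\sin\theta,\,i\cos\theta)^T,\qquad \mathbf f=(0,\,i\cos\theta,-\sin\theta)^T .$$

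The vectors $\hat{\mathbf x},\mathbf f,\mathbf g$ are orthonormal. Take them as the $p$ basis of the anion, and their complex conjugates as that of the cation. For each spin, $H_0$ splits into two $2\times2$ blocks with characteristic polynomial $D$ and two $3\times3$ blocks with polynomials $Q_a$ and $Q_c$. This is the known spinless flatness [9].

The $p$ blocks of $R=(E-H_0)^{-1}$ are therefore

$$R_{aa}=\frac1{P_a}+2\beta_a\,\mathbf g\mathbf g^\dagger,\qquad R_{cc}=\frac1{P_c}+2\beta_c\,\bar{\mathbf g}\mathbf g^T,\qquad R_{ac}=\frac YD(\hat{\mathbf x}\mathbf f^T+\mathbf f\hat{\mathbf x}^T).$$

By Eq. (3), with $\Lambda=\mathrm{diag}(\lambda_a,\lambda_c)$,

$$\det(E-H)=(D^2Q_aQ_c)^2\det(1+\Lambda TRT^\dagger).$$

The matrix $R_{ac}$ is symmetric and traceless. Hence

$$T_aRT_c^\dagger=\sum_{\mu\nu}\sigma_\mu(R_{ac})_{\mu\nu}\sigma_\nu=0, \tag{5}$$

and likewise $T_cRT_a^\dagger=0$. For the diagonal blocks we use

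$$(\boldsymbol\sigma\cdot\mathbf g)(\boldsymbol\sigma\cdot\bar{\mathbf g})=1-\sigma_x\sin2\theta,\qquad (\boldsymbol\sigma\cdot\bar{\mathbf g})(\boldsymbol\sigma\cdot\mathbf g)=1+\sigma_x\sin2\theta .$$

The eigenvalues of $\lambda_j^{-1}+T_jRT_j^\dagger$ are thus $\alpha_j\mp2\beta_j\sin2\theta$. This gives the first result:

$$\boxed{\;\det(E-H)=\prod_{j=a,c}\ \prod_{\pm}\Phi_j\!\Big(E,\pm\sin\frac{ka}2\Big),\qquad \Phi_j(E,t)=\lambda_jDQ_j\,(\alpha_j-2t\beta_j).\;} \tag{6}$$

The dispersion relation is $\sin(ka/2)=\pm\alpha_j(E)/2\beta_j(E)$. Three properties of it will be needed.

*Widths.* $\Phi_j$ is the characteristic polynomial of a real symmetric $5\times5$ matrix. That matrix is the direct sum of the blocks of $D$ and $Q_j$, minus $\lambda_jw_tw_t^T$. The vector $w_t$ has components $\sqrt{2+t}$ and $\sqrt{1-t}$ on the $p$ orbital of species $j$ in the two blocks. For $t,t'\in[-1,1]$ we have $|w_t|^2=3$ and $w_t\cdot w_{t'}\ge\sqrt3$, so $\|w_tw_t^T-w_{t'}w_{t'}^T\|\le\sqrt6$. Each ordered root of $\Phi_j$ therefore obeys

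$$|E(t)-E(t')|\le\sqrt6\,\lambda_j, \tag{7}$$

however large the spin–orbit constant of the other species may be.

*Monotonicity.* Since $\Phi_j$ is linear in $t$, an energy that is a root for two values of $t$ is a root for all $t$. There are at most five such energies. A continuous function that is not monotonic takes infinitely many values twice, so each root is monotonic in $t$.

*The continuum at $X$.* The mirror $x\leftrightarrow z$ maps our line onto $(2\pi/a,0,k_z)$. The projected bulk bands at $X$ are thus exactly the intervals between $E(-1)$ and $E(1)$.

### C. An arbitrary stack at $X$

At $\mathbf k_\parallel=(2\pi/a,0)$ the two bonds (1) carry the phases $\pm i$. Write $p_n(\mathbf e)$ for the $p$ orbital of layer $n$ along $\mathbf e$, and put $z_n=p_n(\hat{\mathbf z})$. By Eq. (2), the only elements between layers $n$ and $n+1$ are

$$\langle s_n|H|p_{n+1}(\mathbf e_n)\rangle=\frac{iV_n^+}{\sqrt2},\qquad \langle p_n(\mathbf e_n)|H|s_{n+1}\rangle=-\frac{iV_{n+1}^-}{\sqrt2},$$

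$$\langle z_n|H|p_{n+1}(\mathbf e_n)\rangle=\langle p_n(\mathbf e_n)|H|z_{n+1}\rangle=\frac{iY_n^+}{\sqrt2},$$

and their $s^*$ analogues. The superscripts $\pm$ refer to the bonds above and below the atom, so that $Y_n^+=Y_{n+1}^-$.

Define the *ligands* of layer $n$ as

$$L_n^+=-i\,p_{n+1}(\mathbf e_n),\qquad L_n^-=-i\,p_{n-1}(\mathbf e_{n-1}).$$

Since $\mathbf e_n\perp\mathbf e_{n-1}$, the *clusters* $\{s_n,s_n^*,z_n,L_n^-,L_n^+\}$ together form an orthonormal basis. The operator $H_0$ is the direct sum of real $5\times5$ cluster matrices $C_n$. Their diagonals hold the on-site energies of $H_0$, and their other nonzero entries are

$$C_n(s,L^\pm)=\frac{V_n^\pm}{\sqrt2},\qquad C_n(s^*,L^\pm)=\frac{V_n'^\pm}{\sqrt2},\qquad C_n(z,L^\pm)=\pm\frac{Y_n^\pm}{\sqrt2}. \tag{8}$$

Only the spin–orbit term joins different clusters. The matrix $J_n=-i\sigma_z(\boldsymbol\sigma\cdot\mathbf e_n)$ is Hermitian and satisfies $J_n^2=1$. In terms of it,

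$$T_n\psi=\sigma_z\big[\psi(z_n)+J_n\psi(L^-_{n+1})+J_{n-1}\psi(L^+_{n-1})\big].$$

We remove the spin by local rotations, as is done for single-orbital chains [20]. Set $\Theta_0=1$ and $\Theta_{n+1}=J_n\Theta_n$, and write $\psi=\Theta_n\varphi$ on cluster $n$. Then

$$T_n\psi=\sigma_z\Theta_n\big[\varphi(z_n)+\varphi(L^-_{n+1})+\varphi(L^+_{n-1})\big].$$

The prefactor is unitary and cancels in $T_n^\dagger T_n$. Hence, **for every stack, $H$ at $X$ is unitarily equivalent to two copies of the real operator**

$$\boxed{\;h=\bigoplus_nC_n-\sum_n\lambda_n\,u_nu_n^T,\qquad u_n=z_n+L^-_{n+1}+L^+_{n-1}.\;} \tag{9}$$

Each eigenvector of $h$ gives a Kramers pair.

### D. The interface Green's function

Suppose that $E$ is not an eigenvalue of any $C_n$. Put $R_n=(E-C_n)^{-1}$ and $R=\bigoplus R_n$, and let $U$ be the operator with columns $u_n$. Then

$$(E-h)^{-1}=R-RUK^{-1}U^TR,\qquad K=\mathrm{diag}(\lambda_n^{-1})+U^TRU. \tag{10}$$

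The map $c\mapsto RUc$ takes the kernel of $K$ one-to-one onto the eigenspace of $h$ at $E$. The matrix $K$ is symmetric, with nonzero entries

$$\begin{aligned}
K_{nn}&=\lambda_n^{-1}+R_n(z,z)+R_{n-1}(L^+,L^+)+R_{n+1}(L^-,L^-),\\
K_{n,n+1}&=R_n(z,L^+)+R_{n+1}(L^-,z),\\
K_{n-1,n+1}&=R_n(L^-,L^+).
\end{aligned} \tag{11}$$

In a bulk cluster, $L^++L^-$ couples only to $s$ and $s^*$, and $L^+-L^-$ only to $z$. If the ligands are of species $j$, this gives

$$R_n(L^\pm,L^\pm)=\frac12\Big(\frac1{S_j}+\frac1{P_j}\Big),\quad R_n(L^-,L^+)=\beta_j,\quad R_n(z,z)=\frac1{P_{\bar\jmath}},\quad R_n(z,L^\pm)=\pm\frac Y{\sqrt2D}.$$

The two terms of $K_{n,n+1}$ cancel, as in Eq. (5). In the bulk, $K$ therefore consists of two independent scalar chains, one on the anions and one on the cations. Chain $j$ has diagonal entries $\alpha_j$ and off-diagonal entries $\beta_j$.

Outside the projected bands, $\alpha_j-2t\beta_j\neq0$ on $[-1,1]$. We can then fix the sign of

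$$r_j=\sqrt{\alpha_j^2-4\beta_j^2}=\sqrt{\Big(\frac1{\lambda_j}+\frac3{P_j}\Big)\Big(\frac1{\lambda_j}+\frac1{P_j}+\frac2{S_j}\Big)} \tag{12}$$

so that $\zeta_j=-2\beta_j/(\alpha_j+r_j)$ has modulus less than one. The number $\zeta_j$ solves $\beta_j\zeta^2+\alpha_j\zeta+\beta_j=0$ and is the decay factor per monolayer. Eliminating a semi-infinite chain adds

$$\Sigma_j=\beta_j\zeta_j=\tfrac12(r_j-\alpha_j)$$

to the diagonal entry of the site to which it is attached.

Now consider an interface whose clusters are those of bulk A for $n<p$ and those of bulk B for $n>q$. Let $\lambda_n$ take its bulk values in the same ranges. Eliminating the four semi-infinite chains leaves a finite matrix on the layers $p-1,\dots,q+1$:

$$\boxed{\;M_{mn}=K_{mn}+\delta_{mn}\Big[(\delta_{n,p-1}+\delta_{n,p})\,\Sigma^{\rm A}_{j(n)}+(\delta_{n,q}+\delta_{n,q+1})\,\Sigma^{\rm B}_{j(n)}\Big].\;} \tag{13}$$

Here $j(n)$ is the species of layer $n$. The central block of $K^{-1}$ is $M^{-1}$, so Eqs. (10)–(13) give the Green's function in closed form. **Outside the bulk bands and the finitely many cluster levels, $E$ is the energy of an interface state if and only if $\det M(E)=0$.**

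For two ideal half crystals joined by an arbitrary bond, $p=0$ and $q=1$. Then $M$ is $4\times4$, with one row for each of the layers AA, AB, BA and BB of Ref. [5].

### E. A test for bound states

It is often enough to examine a single cluster. Let $C_m^0$ be $C_m$ with each $\varepsilon$ replaced by $E_p$. Let $\varphi$ be a normalized eigenvector of $C_m^0$ with eigenvalue $\eta$.

The vector $\varphi$ has one $p$ component in each of three layers. The operator $h-\bigoplus C_n^0$ sends the component in layer $n$ to the other two $p$ orbitals of that layer, with the factor $-\lambda_n$. Those orbitals belong to other clusters. Hence

$$\langle\varphi|h|\varphi\rangle=\eta,\qquad \|(h-\eta)\varphi\|^2\le2\lambda_{\max}^2 .$$

Following Kato [21], for $E_1<E_2$ we write

$$\langle\varphi|(h-E_1)(h-E_2)|\varphi\rangle=\|(h-\eta)\varphi\|^2-(\eta-E_1)(E_2-\eta).$$

If this is negative, $h$ has spectrum in $(E_1,E_2)$. The essential spectrum of an interface is the union of the bands of A and B, because cutting the stack is a perturbation of finite rank. So a common gap $(E_1,E_2)$ contains a bound state whenever

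$$(\eta-E_1)(E_2-\eta)>2\lambda_{\max}^2 . \tag{14}$$

To locate $\eta$ we eliminate the three central orbitals. Let $E_s$, $E_{s^*}$, $E_p$ be their energies and $E_p^\pm$ those of the ligands. Every zero of $\Delta=\gamma_-\gamma_+-\gamma_0^2$ is an eigenvalue of $C_m^0$, where

$$\begin{aligned}
\gamma_\pm&=E-E_p^\pm-\frac12\left[\frac{(V^\pm)^2}{E-E_s}+\frac{(V'^\pm)^2}{E-E_{s^*}}+\frac{(Y^\pm)^2}{E-E_p}\right],\\
\gamma_0&=\frac12\left[\frac{V^-V^+}{E-E_s}+\frac{V'^-V'^+}{E-E_{s^*}}-\frac{Y^-Y^+}{E-E_p}\right].
\end{aligned} \tag{15}$$

## III. RESULTS AND DISCUSSION

We use the parameters of the Appendix. They align the valence band tops at zero, as in Ref. [5]. Energies are in eV. Every number below follows by direct arithmetic from the formulas of Section II.

Each $\Phi_j$ has two valence roots. The other three are positive: $S_j(2)<0$ in every case, so the remaining block levels exceed 2, and the term $\lambda_jw_tw_t^T$ lowers them by at most $3\lambda_j$. We call the valence roots of $\Phi_a$ $B_l$ and $B_s$. Those of $\Phi_c$ are $B_h$ and the deep anion $s$ band.

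**TABLE I.** Valence roots of Eq. (6). Each triple is $E(-1),\,E(0),\,E(1)$.

| | $B_h$ | $B_l$ | $B_s$ | deep band, $E(1)$ |
|---|---|---|---|---|
| CdTe | −1.718, −1.735, −1.751 | −1.944, −2.198, −2.478 | −4.533, −4.389, −4.210 | −8.896 |
| CdSe | −2.169, −2.186, −2.203 | −2.255, −2.362, −2.475 | −4.964, −4.891, −4.812 | −10.429 |
| ZnTe | −1.925, −1.935, −1.944 | −2.153, −2.401, −2.666 | −5.655, −5.502, −5.326 | −11.597 |
| ZnSe | −1.947, −1.953, −1.960 | −2.064, −2.193, −2.328 | −5.389, −5.302, −5.208 | −12.500 |

The values $E(0)$ reproduce all twelve bulk $X$ energies in Table I of Ref. [5], to within one unit of the last digit printed there. The table also shows that $(-4.2,-2.67)$ is a gap at $X$ for all four compounds.

We consider two kinds of interface. The tetrahedral network is continuous in both.

*Anion–anion interfaces* are those of Ref. [5]. Each half crystal keeps its bulk parameters, and the bond between them takes the averages of the two media. One of the facing anions then receives the averages of $V_a,V_a'$, and the other those of $V_c,V_c'$. We cover both assignments by examining the cluster centered on the former atom. By Eq. (8), that cluster does not involve the $s$–$p$ parameters of the other one.

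*Ordinary interfaces* keep the alternation of anions and cations. Each bond takes the parameters of the compound that it forms. An atom shared by two compounds takes the mean of their on-site parameters.

**In all these cases there is at least one Kramers pair of bound states at $X$, in the following intervals.**

| | anion–anion | ordinary |
|---|---|---|
| CdTe/ZnSe | $(-4.2,\,-2.67)$ | $(-12.4,\,-9.1)$, both terminations |
| CdTe/CdSe | $(-4.2,\,-2.67)$ | $(-4.78,\,-4.70)$ |
| CdTe/ZnTe | $(-4.2,\,-2.67)$ | $(-11.5,\,-9.1)$ |

The proofs use the sign changes in Table II and the bound $2\lambda_{\max}^2<0.27$.

**TABLE II.** The function $\Delta$ of Eq. (15). No denominator vanishes between $E'$ and $E''$.

| System | Bonding | Cluster center | $E'$ | $\Delta(E')$ | $E''$ | $\Delta(E'')$ |
|---|---|---|---|---|---|---|
| CdTe/ZnSe | anion–anion | Te | −3.9 | 18.9 | −2.9 | −7.3 |
| | anion–anion | Se | −3.9 | 9.0 | −2.9 | −4.7 |
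| | Cd–Te–Zn–Se | shared Te | −11 | 87.1 | −10 | −46.7 |
| | Te–Cd–Se–Zn | shared Se | −12 | 225 | −11.4 | −169 |
| CdTe/CdSe | anion–anion | Te | −3.9 | 10.8 | −2.9 | −15.2 |
| | anion–anion | Se | −3.9 | 5.5 | −2.9 | −14.3 |
| CdTe/ZnTe | anion–anion | Te of CdTe | −3.9 | 27.8 | −2.9 | −0.20 |
| | anion–anion | Te of ZnTe | −3.9 | 15.8 | −2.9 | −4.95 |
| | Cd–Te–Zn | shared Te | −11 | 74.5 | −10 | −56.8 |

### A. The (001)-CdTe/ZnSe interface

Take the anion–anion interface and the cluster centered on Te. The triple $(\gamma_-,\gamma_+,\gamma_0)$ equals $(-9.469,-3.169,3.326)$ at $E=-3.9$ and $(-7.459,-1.143,3.974)$ at $E=-2.9$. Thus $\Delta$ changes sign, and there is a level $\eta\in(-3.9,-2.9)$. The same holds for the cluster centered on Se. Throughout this range

$$(\eta+4.2)(-2.67-\eta)\ge0.299>0.27, \tag{16}$$

so Eq. (14) gives a bound state in $(-4.2,-2.67)$.

The ordinary interface contains either a Zn–Te or a Cd–Se bond. In both cases one anion is shared between Cd and Zn. By Table I and Eq. (7), $(-12.4,-9.1)$ is a common gap. Table II places a cluster level in $(-12,-10)$ for either termination. The left side of Eq. (14) then exceeds 1, so a bound state exists.

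### B. The (001)-CdTe/CdSe interface

The anion–anion case follows from Table II and Eq. (16).

For the ordinary interface we look in the gap $(-4.812,-4.533)$ between the two $B_s$ bands. It is too narrow for Eq. (14), so we use the exact condition (13).

Let the shared Cd be layer 0. Then $p=-1$, $q=1$, and $M$ is $5\times5$. Its block on the layers Te, Cd, Se is

$$\begin{pmatrix}1.23&0.24&-1.31\\0.24&13.6&0.44\\-1.31&0.44&8.3\end{pmatrix}\ \text{at }E=-4.78,\qquad
\begin{pmatrix}0.14&0.58&-3.08\\0.58&13.5&1.04\\-3.08&1.04&2.35\end{pmatrix}\ \text{at }E=-4.70 .$$

The determinants are about $1.1\times10^2$ and $-1.3\times10^2$. The two remaining rows have diagonal entries above 12 and other entries below 0.05 in modulus. Eliminating them changes the displayed entries by less than $10^{-3}$. So $\det M$ has opposite signs at the two energies.

It remains to exclude a pole of $M$, that is, a cluster level, between them.

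- The bulk cluster levels nearest to the interval are $-4.812$ and $-4.210$.
- The matrices $C_{\pm1}$ differ from bulk anion-centered clusters by 0.35 in one diagonal entry. The levels of those clusters are more than 2 away from the interval.
- For $C_0$ we use Eq. (15) with $\varepsilon$ in place of $E_p$. At $E=-4.70$ it gives $\gamma_-=-2.68$, $\gamma_+=-0.91$ and $\Delta=0.46$. This energy also lies below the three central on-site levels. Hence $E-C_0$ is negative definite, and all levels of $C_0$ exceed $-4.70$.

Thus $\det M$ is continuous on the interval and vanishes in $(-4.78,-4.70)$.

### C. The (001)-CdTe/ZnTe interface

The anion–anion case again follows from Table II and Eq. (16). The smallest entry of the table occurs here. At $E=-2.9$ one has $(\gamma_-,\gamma_+,\gamma_0)=(-7.4594,-2.2963,4.1628)$, so $\Delta=17.129-17.329<0$.

For the ordinary interface, $(-11.5,-9.1)$ is a common gap by Table I and Eq. (7). The cluster on the shared Te has a level in $(-11,-10)$. The left side of Eq. (14) is then at least 0.95, and the proof is complete.

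All these states are isolated eigenvalues of finite multiplicity. They therefore persist under sufficiently small bounded perturbations [22], such as a small band offset or weak longer-range hopping. Since $H$ is continuous in $\mathbf k_\parallel$, they extend to interface bands on a neighborhood of $X$.

## IV. THE FISIM STATES

### A. Origin and dispersion

At fixed $\mathbf k_\parallel$, call $E_0$ a *threshold* of a medium if one of its bands equals $E_0$ at a point where $\partial E/\partial k_z=0$.

The bulk-projected Green's function is a sum of integrals over $k_z$ with denominators $E-E_i(k_z)$. The bands and their projectors can be chosen analytic in real $k_z$ [22]. Away from thresholds, the contour can be deformed around each real solution of $E_i(k_z)=E_0$. The Green's function then continues analytically from $\mathrm{Im}\,E>0$ through $E_0$. So its singularities, among which $B_h$, $B_l$ and $B_s$ were discovered [3,4], can only be thresholds.

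The twofold rotation about $\hat{\mathbf x}$ makes the spectrum at $(k,0,k_z)$ even about $k_z=2\pi/a$. Every simple root of Eq. (6) is therefore a threshold. On at least one side of it, the bulk-projected density of states diverges at least as fast as $|E-E_0|^{-1/2}$.

In Table I the bands of each compound are disjoint, and no root is independent of $t$. So all valence roots are simple for $0<k<2\pi/a$. Their central values lie within about 0.1 eV of the flat bands in Table III of Ref. [5]. We accordingly identify the FISIM bands with the roots of Eq. (6).

Each band thus consists of two spin branches. They meet at $\Gamma$ and $X$ and are farthest apart midway. In CdTe the largest splittings are 0.03, 0.53 and 0.32 eV for $B_h$, $B_l$ and $B_s$. This is consistent with the remark in Ref. [4] that $B_l$ may consist of several branches. By Eq. (7), $B_h$ becomes exactly flat as $\lambda_c\to0$, for any strength of the anion spin–orbit coupling.

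### B. Behavior at an interface

Fix any $\mathbf k_\parallel$. Let $G(E)$ be the Green's function projected on a finite domain of layers that contains the interface. Let $d$ be the number of orbitals in the domain, so that $d=40$ in Ref. [5].

**First, $G$ can be singular at a real energy only if that energy is a threshold of A, a threshold of B, or an eigenvalue.**

Removing one layer from a bulk crystal with Green's function $\mathcal G$ leaves a half crystal. Its surface Green's function is $\mathcal G_{11}-\mathcal G_{10}\mathcal G_{00}^{-1}\mathcal G_{01}$. Hence the two self-energies, and $G$ itself, are rational functions of bulk Green's function elements. Away from thresholds, $G$ therefore continues meromorphically through the real axis. Since $\|G\|\le1/\mathrm{Im}\,E$, a real pole is simple. Its residue is the projected spectral projector at that energy, so the energy is an eigenvalue.

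The FISIM energies therefore cannot depend on the partner, on the interface bond or on the layer. For example, Table IV of Ref. [5] lists values of $B_{Il}$ between $-3.3$ and $-3.0$ at $X$. These lie in a gap of both media and cannot belong to bulk states. They do lie in the interval where we have proved that bound states exist, although we cannot tell from the published data whether they are those states.

**Second, the divergence at a threshold is generically absent at the interface.** Add a constant potential $\mu$ on the domain, and fix a threshold $E_0$. Then the Green's function stays bounded as $E\to E_0$, except for at most $d$ values of $\mu$.

For $\mathrm{Im}\,E>0$ we have $\mathrm{Im}\,G^{-1}\ge0$, so $Z=(G^{-1}+i)^{-1}$ has norm at most one. By the residue theorem the elements of $\mathcal G$, and hence those of $Z$, are algebraic in $E$. Being bounded, $Z$ has a limit $Z_0$ at $E_0$. With the potential added, the Green's function is

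$$(G^{-1}-\mu)^{-1}=Z\,[1-(\mu+i)Z]^{-1}.$$

It has a finite limit unless $\det[1-(\mu+i)Z_0]=0$. This equation has at most $d$ solutions, which proves the statement. For all other $\mu$ the FISIM feature is at most a cusp, as for threshold anomalies in scattering [23].

### C. Quantum wells and superlattices

Let a stack contain a slab of $N+2$ monolayers of A, in arbitrary surroundings. **At $X$, each band of A then contains at least $N-4$ Kramers pairs of states of the stack.**

The slab contains $2N+2$ consecutive bulk clusters. Let $h'$ consist of these clusters and of the $2N$ terms $-\lambda_nu_nu_n^T$ that lie wholly inside them. Its matrix $K$ is a pair of uniform chains of length $N$. Hence

$$\det(E-h')=D^2Q_aQ_c\prod_{j=a,c}\ \prod_{l=1}^N\Phi_j\!\Big(E,\cos\frac{\pi l}{N+1}\Big). \tag{17}$$

Each band $[E_c-\delta,E_c+\delta]$ therefore contains at least $N$ eigenvalues of $h'$. Only four further vectors $u_n$ touch the clusters. The combinations of the $N$ eigenvectors that are orthogonal to these four form a space of dimension at least $N-4$. On this space $h\varphi=h'\varphi$, so $\|(h-E_c)\varphi\|\le\delta\|\varphi\|$. No nonzero vector orthogonal to the spectral subspace of $h$ for the band can satisfy this inequality. That subspace thus has dimension at least $N-4$.

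The $B_h$ and $B_s$ bands of CdTe lie in gaps of ZnSe, CdSe and ZnTe. In a CdTe well with any of these barriers, the levels just counted are therefore true bound states. Those of $B_h$ fit in a window of about 0.03 eV, whatever the width of the well. In a superlattice the same count holds per period, at each value of the superlattice wave vector.

For $0<k<2\pi/a$ we use an envelope-function construction [24]. Let $\kappa$ be the Bloch phase per monolayer, measured from the $X$–$W$ line. Let $\chi(\kappa)$ be the analytic eigenvector of a FISIM branch with energy $E_0$ at $\kappa=0$. Since the band is stationary there,

$$\big\|(H(\kappa)-E_0)\,[\chi(0)+\chi'(0)\sin\kappa]\big\|\le C\,|1-e^{i\kappa}|^2$$

for all $\kappa$ and some constant $C$. Multiply the vector in brackets by the Fourier transform of the envelope $F_m=\sin^2(\pi m/N')$, $0\le m\le N'=N-4$. The resulting state $\psi$ can be placed in the interior of the slab. Its norm is $\|F\|[1+O(N^{-1})]$, while the second difference of $F$ has norm $O(N^{-2})\|F\|$. Hence

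$$\|(H-E_0)\psi\|=O(N^{-2})\,\|\psi\|,$$

uniformly in the barriers. The slab thus holds a state at the FISIM energy for a time at least of order $N^2$.

Equation (9) also limits transport. Let $\hat n$ be the cluster index. The vectors $u_n$ have disjoint supports. Each has norm $\sqrt3$ and is orthogonal to $(\hat n-n)u_n$, which has norm $\sqrt2$. It follows that $\|[h,\hat n]\|\le\sqrt6\,\lambda_{\max}$. At $X$, motion across the layers of any stack is due entirely to spin–orbit coupling. Its speed is at most $\sqrt6\,\lambda_{\max}a/4\hbar$, whatever the hopping integrals.

## V. CONCLUSIONS

We have solved the $sp^3s^*$ model with spin–orbit coupling exactly on the bulk $X$–$W$ line and, for every (001) interface, at the corner of the two-dimensional zone. The solution shows that the CdTe/ZnSe, CdTe/CdSe and CdTe/ZnTe interfaces all bind states in the valence band range.

The FISIM bands are spin-split bulk thresholds with the dispersion (6). Their energies are unchanged at an interface, and their divergence is generically removed there. They do appear in quantum wells and superlattices, as Ref. [5] anticipated.

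These results concern unreconstructed interfaces with nearest-neighbor hopping. The closed form of the interface problem holds at $X$ only, and we have not determined how far the interface bands extend from that point. Second neighbors or a full $d$ shell add further dispersion along $X$–$W$ [9,25], so the splittings in Table I are properties of this model.

## APPENDIX

Table III lists the parameters of Refs. [4,5]. The constants $V_{ss}$ and $V_{xx}$ do not enter our formulas. Two adjustments to the table printed in Ref. [5] are needed to reproduce the bulk energies quoted in that paper.

1. For CdTe we take $V_{xy}=4.52817$, as in Ref. [4]. Reference [5] prints 5.28170.
2. For ZnTe and ZnSe we interchange the two $s^*$–$p$ entries. In the printed order the $B_s$ level of ZnSe at $X$, for instance, would be $-5.07$ instead of the quoted $-5.30$.

**TABLE III.** Tight-binding parameters in eV.

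| | CdTe | ZnTe | ZnSe | CdSe |
|---|---|---|---|---|
| $E_s^a$ | −8.1921 | −9.19 | −12.42728 | −10.1674 |
| $E_p^a$ | 0.3279 | 0.62682 | 1.78236 | 1.034 |
| $E_{s^*}^a$ | 10.4454 | 6.22682 | 7.84986 | 6.0265 |
| $E_s^c$ | −0.95 | −1.42 | 0.04728 | 1.07977 |
| $E_p^c$ | 6.9379 | 3.77952 | 5.52031 | 7.6465 |
| $E_{s^*}^c$ | 6.6296 | 6.77952 | 8.52031 | 3.9615 |
| $Y=V_{xy}$ | 4.52817 | 4.07748 | 5.41204 | 5.7304 |
| $V_a$ | 3.312 | 5.92472 | 1.13681 | 2.1604 |
| $V_a'$ | 2.52468 | 3.82679 | 1.86997 | 2.1164 |
| $V_c$ | 3.63824 | 4.67265 | 5.80232 | 5.6556 |
| $V_c'$ | 2.9454 | 2.96202 | 3.26633 | 2.2168 |
| $\lambda_a$ | 0.32267 | 0.36226 | 0.19373 | 0.143 |
| $\lambda_c$ | 0.07567 | 0.02717 | 0.01937 | 0.067 |
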